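\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}{Result}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\title{Finiteness of extremal orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal array with $s$ Hamming distances is called \emph{extremal} if it is a $(2s-1)$-design. Hadamard matrices give infinitely many binary examples with $s=2$. We prove that, for every alphabet size $q$ and every $s\geq 3$, there are only finitely many extremal orthogonal arrays of degree $s$ over $q$ symbols. The arrays are not assumed to be linear or tight, and $q$ need not be a prime power.

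As a corollary, only finitely many $q$-ary codes attain the Levenshtein bound of any given degree $\tau\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Delsarte \cite{D} attaches two numbers to a subset of a $Q$-polynomial association scheme: its \textbf{strength} $t$ as a design and its \textbf{degree} $s$, the number of distances between its points. They satisfy $t\leq 2s$, and a basic problem is to find the subsets that come close to equality. Ionin and Shrikhande \cite{IS} called a block design \textbf{extremal} if it is a $(2s-1)$-design with degree $s$. Gavrilyuk and Suda \cite{GS} carried this notion over to the Hamming association schemes $H(n,q)$.

A $t$-design in $H(n,q)$ is an \textbf{orthogonal array} of strength $t$, that is, a set of $N$ words of length $n$ over $q$ symbols whose restriction to any $t$ coordinates takes all $q^t$ values equally often. For $t=2s-1$, the Rao bound \cite{R} reads
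\begin{equation}\label{eq:rao}
N\geq \sum_{j=0}^{s-1}\binom nj(q-1)^j+\binom{n-1}{s-1}(q-1)^s,
\end{equation}
and the array is \textbf{tight} if equality holds. Tight arrays are extremal. They have been studied extensively \cite{GSV,H,MK,N}, and we will use the following part of their classification, see \cite[Section~1]{GS}.

\begin{result}\label{res:tight}
A tight orthogonal array of strength $5$ or $7$ has $(N,n,q)$ equal to $(32,6,2)$, $(729,12,3)$, $(128,8,2)$ or $(4096,24,2)$.
\end{result}

Less is known about extremal arrays in general. The linear ones are dual to uniformly packed codes, for which strong restrictions come from $N$ being a power of a prime \cite{CG,vT}. Without linearity, there are inequalities for the distances and divisibility conditions \cite{CG,GS}, and a computer search gave the following.

\begin{result}[{\cite[Section~4.2]{GS}}]
Let $q\leq 10$. All feasible parameters of extremal orthogonal arrays with $s=3$, $n\leq 200$, or with $s=4$, $n\leq100$, belong to binary even weight codes or come from the Golay codes.
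\end{result}

This is in contrast with $s=2$, where infinite families exist. Our main result (Theorem \ref{thm:main}) shows that the contrast persists for all lengths, alphabets and degrees:
\begin{quote}
\emph{For every $q\geq2$ and every $s\geq3$, there are only finitely many extremal orthogonal arrays of degree $s$ over $q$ symbols.}
\end{quote}

The models for this statement are the finiteness theorems of Bannai for tight block designs \cite{B1} and perfect codes \cite{B2}. His method, applied to tight arrays by Hong \cite{H}, compares the zeros of a Wilson or Lloyd polynomial with those of a Hermite polynomial. For an extremal array the corresponding polynomial depends on an additional integer $u$, which measures the size of the array. Its zeros then have no fixed limiting position, and for given $q$ and $s$ one has to find the integral points on a surface.

We do so in two steps. First, the discriminant of the polynomial divides a power of one of its values, and it has small degree in $u$. Together these facts confine all pairs $(n,u)$ to algebraic curves. This step is a form of Runge's method; for that method in higher dimension, and for divisibility as integrality on a blow-up, see \cite{CZ,Le}. Second, Siegel's theorem turns such a curve into a quasi-Hermite polynomial that splits over a quadratic field after scaling. We rule this out by local arguments in the spirit of Schur \cite{Sc} and of Sawa and Uchida \cite{SU}, who studied rational zeros of these polynomials.

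The paper is organized as follows. Section \ref{sect:prelim} describes the distances of an extremal array. Section \ref{sect:main} states the main theorem and proves it for $s\geq5$. Section \ref{sect:small} settles $s=3,4$, where stronger divisibility conditions are needed, and gives the application to the Levenshtein bound. The appendix contains the calculations for one lemma.

Our proof gives no explicit bound on $n$, and it is not uniform in $q$ or $s$. Whether the even weight codes and the codes derived from the Golay codes are the only examples with $s\geq3$ is not decided here.

\section{Preliminaries}\label{sect:prelim}

Throughout, $q\geq 2$ and $s\geq3$ are fixed, and all constants may depend on them. We put $\theta=1-2/q$ and $\kappa=(q-1)/q^2$, so that $4\kappa=1-\theta^2$.

\subsection{Hamming schemes and Krawtchouk polynomials}
For words $y,w$ of length $n$, let $\langle y,w\rangle$ be the number of coordinates in which they agree. We write the \textbf{Krawtchouk polynomials} in this variable:
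\[
\sum_{j\geq0}K_j(z)T^j=(1+(q-1)T)^z(1-T)^{n-z}.
\]
The leading coefficient of $K_j$ is $q^j/j!$. The matrix $(K_j(\langle y,w\rangle))_{y,w}$ has rank $K_j(n)=\binom nj(q-1)^j$. The sums $L_j=K_0+\dots+K_j$ are the Krawtchouk polynomials for length $n-1$, and the monic polynomials $p_j=j!\,q^{-j}L_j$ satisfy
\begin{equation}\label{eq:rec}
p_{j+1}=\Bigl(z-\frac{n-1}{q}-j\theta\Bigr)p_j-j(n-j)\kappa\, p_{j-1}.
\end{equation}
Let $C$ be a $t$-design of size $N$. If $f=\sum f_jK_j$ and $g=\sum g_jK_j$ satisfy $\deg f+\deg g\leq t$, then for all words $y,y'$ we have \cite{D}
\begin{equation}\label{eq:design}
\sum_{w\in C}f(\langle y,w\rangle)\,g(\langle y',w\rangle)=N\sum_jf_jg_jK_j(\langle y,y'\rangle).
\end{equation}

\subsection{The distances of an extremal array}
Let $C$ be a $(2s-1)$-design with degree $s$, and let $x_1<\dots<x_s$ be the values of $\langle y,w\rangle$ on distinct $y,w\in C$. Define
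\[
P(z)=\prod_{i}(z-x_i),\qquad X=P(n),\qquad \Delta=\prod_{i<j}(x_i-x_j)^2,
\]
and put $B(n)=\sum_{j<s}\binom nj(q-1)^j$. The next lemma is a form of Delsarte's description of the annihilator polynomial \cite{D}, cf.\ \cite[Theorem 4.1]{GS}.

\begin{lemma}\label{lem:u}
There is an integer $u$ with $1\leq u\leq n$ such that, with $c=(u-s)/q$,
\begin{equation}\label{eq:P}
P=\frac{(s-1)!}{q^s}\Bigl(sK_s+u\sum_{j<s}K_j\Bigr)=p_s+c\,p_{s-1},
\end{equation}
\begin{equation}\label{eq:N}
X=\frac{(s-1)!}{q^s}\,uN,\qquad N=B(n)+\frac su\binom ns(q-1)^s .
\end{equation}
If $C$ is not tight, then $u<n$ and $x_1\geq1$.
\end{lemma}
\begin{proof}
Apply Eq.\ \eqref{eq:design} with $f=P$, $g=K_j$ for $j<s$, and $y=y'\in C$. It shows that the coefficient of $K_j$ in $P$ is $X/N>0$. This gives Eq.\ \eqref{eq:P} with some $u>0$, and setting $z=n$ gives Eq.\ \eqref{eq:N}. By Eq.\ \eqref{eq:rec}, $q\sum x_i=sn+\binom s2(q-2)-u$, so $u$ is an integer. The bound \eqref{eq:rao} says that $u\leq n$. Finally, $P(0)$ is a nonzero multiple of $n-u$.
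\end{proof}

By Eq.\ \eqref{eq:P}, we may also regard $X$, $\Delta$ and the coefficients of $P$ as elements of $\Q[n,u]$. For our designs, $X\asymp n^s$ and $N\asymp n^s/u$.

Let $H_j$ be the \textbf{Hermite polynomials}, given by $H_0=1$, $H_1=y$ and $H_{j+1}=yH_j-jH_{j-1}$. For real $(a,b)\neq(0,0)$, the zeros of $aH_s+bH_{s-1}$ are real and distinct \cite[Theorem 3.3.4]{Sz}.

\begin{lemma}\label{lem:limit}
Let $n\to\infty$, let $u$ be real, and put $\sigma=\sqrt{\kappa n}$. Along a subsequence, $(1:c/\sigma)$ tends to some $(a:b)$, and the numbers $(x_i-n/q)/\sigma$ tend to the zeros of $aH_s+bH_{s-1}$, except that for $a=0$ one of them is asymptotic to $-c/\sigma$. Consequently,
\begin{equation}\label{eq:size}
\Delta\asymp n^{(s-1)(s-2)/2}\max(n,u^2)^{s-1}.
\end{equation}
\end{lemma}
\begin{proof}
By Eq.\ \eqref{eq:rec}, $\sigma^{-j}p_j(n/q+\sigma y)\to H_j(y)$ coefficientwise. Now use Eq.\ \eqref{eq:P} and the fact that the limiting zeros are distinct.
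\end{proof}

Let $\ell_i(z)=P(z)/((z-x_i)P'(x_i))$ be the Lagrange polynomials. The following integrality condition is due to Larman, Rogers and Seidel \cite{LRS} for two distances and to Nozaki \cite{No} in general.

\begin{lemma}\label{lem:lrs}
Each $\ell_i(n)$ is an integer. Hence $P'(x_i)$ divides $X$, and $\Delta$ divides $X^{s-1}$.
\end{lemma}
\begin{proof}
The matrix $(\ell_i(\langle y,w\rangle))_{y,w\in C}$ is the sum of $\ell_i(n)I$ and a $(0,1)$-matrix, and its rank is at most $B(n)<N$. So the rational number $-\ell_i(n)$ is an eigenvalue of an integer matrix. For the last claim, note that $\prod_i\ell_i(n)=\pm X^{s-1}/\Delta$.
\end{proof}

\subsection{Integral points on curves}
We use Siegel's theorem in the following form. The fact that two rational points at infinity do not occur goes back to Runge.

\begin{theorem}[{\cite{Si}, see \cite[Chapter 7]{Se}}]\label{thm:siegel}
Let $\Gamma\subset\mathbb{C}^r$ be an irreducible algebraic curve containing infinitely many points of $\Z^r$. Then $\Gamma$ is defined over $\Q$, and its smooth projective model has genus $0$. The points at infinity of this model are either one rational point or two conjugate points over a quadratic field.
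\end{theorem}

\section{Finiteness of extremal orthogonal arrays}\label{sect:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all $q\geq2$ and $s\geq3$, there is a number $n_0(q,s)$ such that $H(n,q)$ contains no $(2s-1)$-design with degree $s$ when $n>n_0(q,s)$.
\end{theorem}

\begin{example}
Consider the following binary codes.
\begin{enumerate}
\item Hadamard codes are $3$-designs with degree $2$, so the assumption $s\geq3$ is needed.
\item Shortened Kerdock codes are $4$-designs with degree $3$ and unbounded length, so $2s-1$ cannot in general be replaced by $2s-2$.
\item The even weight codes of lengths $2s$ and $2s+1$ are extremal, so examples exist for every $s$.
\end{enumerate}
\end{example}

Suppose from now on that the theorem fails for $(q,s)$. Fix a sequence of extremal designs with $n\to\infty$; we pass to subsequences freely. For rational quantities $f,g$ attached to these designs, write $f\preceq g$ if the numbers $g/f$ have a common denominator along the sequence.

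\subsection{Reduction to a curve}

\begin{proposition}\label{prop:runge}
Let $\fa\subset\Q[n,u]$ be an ideal of finite codimension $\lambda$ that is locally generated by two elements. Suppose that $\Delta\preceq f$ for every $f\in\fa$, and that
\[
\lambda<4(s-1)^2(s-2).
\]
Then infinitely many of the points $(n,u,x_1,\dots,x_s)$ lie on one irreducible algebraic curve.
\end{proposition}
\begin{proof}
We may assume that $\log\max(u,\sqrt n)/\log n$ tends to some $\eta\in[\frac12,1]$. By Eq.\ \eqref{eq:size}, $\Delta=n^{\delta+o(1)}$ with $\delta=(s-1)(\frac s2-1+2\eta)$. The inequality of arithmetic and geometric means gives $\delta^2/\eta\geq4(s-1)^2(s-2)$. Choose $0<\delta'<\delta$ with $\delta'^2/\eta>\lambda$.

Locally, $\fa^j/\fa^{j+1}$ is generated by $j+1$ elements, so $\fa^k$ has codimension at most $\lambda k(k+1)/2$. There are at least $k^2\delta'^2/(2\eta)$ monomials $n^iu^j$ with $i+\eta j\leq k\delta'$. Hence, for a large fixed $k$, some nonzero combination $\Phi$ of these monomials lies in $\fa^k$.

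Now $\Delta^k\preceq\Phi$, whereas $|\Phi|\leq n^{k\delta'+o(1)}=o(\Delta^k)$. Thus $\Phi(n,u)=0$ for all large $n$ in the sequence. Since $(n,u)$ determines $P$, the points $(n,u,x_1,\dots,x_s)$ lie on finitely many curves.
\end{proof}

The degrees of $\Delta$ and $X$ in $n$ would suggest about $s^3$ common zeros. The key observation is that there are far fewer.

\begin{lemma}\label{lem:bezout}
The ideal $(\Delta,X)$ has codimension at most $(s-1)(5s-2)/2$ in $\Q[n,u]$.
\end{lemma}
\begin{proof}
Up to a constant factor, $X=A(n)+uB(n)$ with $A(n)=s\binom ns(q-1)^s$. The polynomials $A$ and $B$ are coprime, since $B(j)=q^j$ for $0\leq j<s$. Hence $\Q[n,u]/(X)\cong\Q[n,1/B]$, with $u=-A/B$.

The coefficients of $P$ are linear in $u$, so $\Delta$ has degree at most $2s-2$ in $u$. Therefore $D(n)=B^{2s-2}\Delta(n,-A/B)$ is a polynomial. As $A/B\asymp n$, Eq.\ \eqref{eq:size} shows that $D\neq0$ and
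\[
\deg D=2(s-1)^2+\frac{(s-1)(s-2)}2+2(s-1)=\frac{(s-1)(5s-2)}2 .
\]
The codimension in question is at most $\deg D$.
\end{proof}

\subsection{Quasi-Hermite polynomials}

\begin{lemma}\label{lem:hermite}
Let $s\geq5$, let $(a,b)\neq(0,0)$ be real, and let $y_1,y_2,\dots$ be the zeros of $Q=aH_s+bH_{s-1}$. Then no field $K$ with $[K:\Q]\leq2$ contains all products $y_iy_j$, $i\leq j$.
\end{lemma}
\begin{proof}
Suppose that $K$ exists. Then we may take $a,b$ algebraic, and $K$ contains the ratios of the nonzero $y_i$. For a prime $p$ chosen below, let $v$ be a valuation of $\overline\Q$ with $v(p)=1$, and scale $Q$ so that $\min(v(a),v(b))=0$. We have $v(K^\times)\subseteq\frac12\Z$. The sign $\equiv$ refers to the residue field.

\emph{Assume $s\geq7$}, and let $p$ be the largest prime less than $s$, so that $s<2p$. The recurrence and $H_p\equiv y^p$ give $Q\equiv y^p(aH_{s-p}+bH_{s-p-1})$. Thus $Q$ has $r\geq p$ zeros of positive valuation, say $v(y_1)\geq\dots\geq v(y_r)\geq\frac14$.

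The lowest nonzero coefficient of $H_j$ is, up to sign, the product of the odd numbers not exceeding $j$. For $j=s-1,s$ it has valuation $1$. By parity, one of the two lowest coefficients of $Q$ therefore has valuation $1$. Both have valuation at least $v(y_2\cdots y_r)$, so $(r-1)/4\leq1$. This forces $s=7$, $r=p=5$ and $v(y_2)=\frac14$. Since $r=5$, the number $a$ is a unit and $v(y_6)=0$. Then $y_2/y_6\in K$ has valuation $\frac14$, a contradiction.

\emph{Assume $s\in\{5,6\}$}, and let $p=2$. Call a zero $y$ \emph{near} if $y\equiv1$. Two near zeros satisfy $v(y-y')=v(y/y'-1)\in\frac12\Z_{>0}$. By the recurrence,
\[
Q=UH_4-4VH_3,\qquad
(U,V)=\begin{cases}(ay+b,\ a)&\text{if }s=5,\\ (ay^2+by-5a,\ ay+b)&\text{if }s=6,\end{cases}
\]
and $H_4\equiv(y-1)^4$.

Suppose first that $U(1)$ is a unit, so that there are exactly four near zeros. For such a zero $y$, put $T=y^2-3$. Then $v(T)>0$, $H_4(y)=T^2-6$ and $H_3(y)=yT$. From $Q(y)=0$ we get $v(T^2-6)\geq2+v(T)$. Hence $v(T)=\frac12$ and $v(T^2-6)\geq\frac52$. If two near zeros had $v(y-y')=\frac12$, then $v(T-T')=v(T+T')=1$, contradicting $v(T^2-T'^2)\geq\frac52$. So the four near zeros are congruent modulo $2$, and the Taylor coefficient $Q''(y)/2$ is divisible by $4$. But $H_4(y)$ and $H_4'$ are divisible by $4$, so modulo $4$ this coefficient equals $U(y)H_4''(y)/2=6U(y)(T+2)$. This has valuation $\frac32$, a contradiction.

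Suppose now that $U(1)\equiv0$. We may take $a=1$, and then $b\equiv1$ for $s=5$ and $b\equiv0$ for $s=6$. In both cases all $s$ zeros are near. From $H_j'=jH_{j-1}$ and the recurrence we obtain
\begin{equation}\label{eq:herm}
Q'(y_i)=(s+by_i+b^2)H_{s-1}(y_i),\qquad \prod_iH_{s-1}(y_i)=\pm\prod_{j<s}j^j ,
\end{equation}
where the second identity is Schur's resultant formula \cite[Section~6.71]{Sz}. The last product has valuation $10$. On the other hand, any five near zeros satisfy
\begin{equation}\label{eq:15}
\sum_{i\neq j}v(y_i-y_j)\geq15 .
\end{equation}
This is clear if $v$ is unramified on $K$, as each of the $20$ terms is then at least $1$. Otherwise the residue field of $K$ is $\F_2$. Among the ten unordered pairs, all have valuation at least $\frac12$, at least four have valuation at least $1$, and at least one has valuation at least $\frac32$. This gives Eq.\ \eqref{eq:15}.

If $s=5$, then $5+by_i+b^2$ is a unit, so $\sum_iv(Q'(y_i))=10$, contradicting Eq.\ \eqref{eq:15}. If $s=6$ and $v(b)>1$, this sum is $16$, whereas Eq.\ \eqref{eq:15} shows that it is at least $15+5$. Finally, let $s=6$ and $v(b)\leq1$. Write $6+by+b^2=b(y-y_*)$, and let $y_6$ maximize $v(y_i-y_*)$. Then $v(y_i-y_*)\leq v(y_i-y_6)$ for $i\leq5$. By Eq.\ \eqref{eq:herm}, the sum in Eq.\ \eqref{eq:15} for $y_1,\dots,y_5$ is at most $5v(b)+10-v(H_5(y_6))$. This is less than $15$, because $H_5(y_6)\equiv0$.
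\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $s\geq5$]
Let $\fa=(\Delta,X^{s-1})$. By Lemma \ref{lem:bezout}, its codimension is at most $(s-1)^2(5s-2)/2$, which is less than $4(s-1)^2(s-2)$ for $s\geq5$. By Lemma \ref{lem:lrs} and Proposition \ref{prop:runge}, we may assume that our points lie on an irreducible curve.

A subsequence converges to a point at infinity of the smooth projective model. By Theorem \ref{thm:siegel}, this point is defined over a field $K$ of degree at most $2$. The rational functions
\[
\frac{(x_i-n/q)(x_j-n/q)}{\kappa n}
\]
are defined over $\Q$, so their finite values at this point lie in $K$. By Lemma \ref{lem:limit}, these values include all products of two zeros of some $aH_s+bH_{s-1}$. This contradicts Lemma \ref{lem:hermite}.
\end{proof}

\section{Extremal orthogonal arrays of degree three and four}\label{sect:small}

In this section $s\in\{3,4\}$. By Result \ref{res:tight}, we may assume that our designs are not tight, so $u<n$ and $x_1\geq1$. For a prime $p$, we write $c_p$ for a nonnegative constant that is independent of the design, vanishes for almost all $p$, and may change from line to line. Thus $f\preceq g$ if $v_p(f)\leq v_p(g)+c_p$ for all $p$.

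\subsection{Congruences between the distances}
Put $M=\kappa(n-3)$ and $\xi=z-(n-1)/q-\theta$. By Eq.\ \eqref{eq:rec},
\[
p_2=\xi^2+\theta\xi-M-2\kappa,\qquad p_3=\xi^3-(1+3M)\xi-\theta M .
\]
For $s=3$, we obtain
\begin{equation}\label{eq:cubic}
P=\xi^3+c\xi^2+(c\theta-1-3M)\xi-(\theta+c)M-2c\kappa ,
\end{equation}
and $z=n$ corresponds to $\xi=qM+2$. For $s=4$, we have $P=(\xi-2\theta+c)p_3-3Mp_2$. With $Y=c/2-\theta$, $V=4M$ and $W=2\xi+Y$, this becomes
\begin{equation}\label{eq:quartic}
\begin{split}
16P={}&W^4-(6Y^2+6V+4)W^2+8(Y^3-Y-\theta V)W\\
&-3Y^4+12Y^2+6VY^2+3V^2+6(1-\theta^2)V,
\end{split}
\end{equation}
and $z=n$ corresponds to $W=qV/2+Y+4$.

\begin{lemma}\label{lem:patterns}
There are no complex numbers $n,u,a,b$ such that $P(n)=0$ and one of the following holds:
\begin{enumerate}
\item $s=3$ and $P=(z-a)^3$;
\item $s=4$ and $P=(z-a)^2(z-b)^2$;
\item $s=4$ and $P=(z-a)^3(z-b)$ with $b=a\pm1$;
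\item $s=4$, $q=2$ and $P=(z-a)^3(z-b)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}. Here $a=b$ is allowed in (2) and (4).

\begin{corollary}\label{cor:patterns}
For every prime $p$ there is a power $m_p\geq4$ of $p$, with $m_p=p$ for almost all $p$, such that in none of our designs do $x_1,\dots,x_s$ follow one of the patterns $(1)$--$(4)$ modulo $m_p$.
\end{corollary}
\begin{proof}
Suppose that a pattern occurs modulo an integer $m$. Then two of the $x_i$ are congruent, so $m$ divides $P(n)$ by Lemma \ref{lem:lrs}. By Lemma \ref{lem:patterns} and the Nullstellensatz, $P(n)$ and the equations of the pattern generate the unit ideal of $\Q[n,u,a,b]$. Clearing denominators shows that $m$ divides a fixed nonzero integer.
\end{proof}

\subsection{Nonbinary arrays}
We use the derived designs that underlie the fission scheme of \cite{GS}. The gain comes from one polynomial taking integer values at both $x_h$ and $x_h-1$.

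\begin{proposition}\label{prop:square}
If $q\geq3$, then $P'(x_i)^2\preceq N$ for every $i$.
\end{proposition}
\begin{proof}
Write $\ell_i=\sum_{j<s}f_jL_j$ and put $G=\frac Nq\sum_{j<s}f_j^2L_j$. The leading coefficient of $G$ is $(s-1)!\,N/(q^sP'(x_i)^2)$.

Take $y,y'\in C$ with $\langle y,y'\rangle=x_h$. Choose a coordinate, and a symbol different from the entries of both $y$ and $y'$ there. The words of $C$ with this symbol form, after the coordinate is deleted, a $(2s-2)$-design of size $N/q$ in $H(n-1,q)$. The deletion does not change their agreements with $y$ or $y'$. Apply Eq.\ \eqref{eq:design} to this design with $f=g=\ell_i$. It shows that $G(x_h)\in\Z$ if $y,y'$ differ in the chosen coordinate, and that $G(x_h-1)\in\Z$ if they agree there. Both cases occur, since $1\leq x_h<n$.

We claim that the numbers $x_h$ and $x_h-1$, $1\leq h\leq s$, occupy at least $s$ classes modulo $m_p$. Otherwise, as $m_p\geq4$, the $x_h$ occupy one class, or $s=4$ and they occupy two consecutive classes. Corollary \ref{cor:patterns} excludes both possibilities. Interpolating $G$ at $s$ incongruent points, we see that its leading coefficient has valuation at least $-c_p$.
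\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q\geq3$ and $s\in\{3,4\}$]
Let $s=3$. At most one pair of the $x_i$ is congruent modulo $m_p$, so $v_p(\Delta)\leq2\max_iv_p(P'(x_i))+c_p$. Hence $\Delta\preceq N$, and $n^3\ll n^3/u$ by Eq.\ \eqref{eq:size}. We may thus assume that $u$ is constant. In Eq.\ \eqref{eq:cubic}, the zeros have sum $-c$, and the middle one tends to $-(\theta+c)/3$. So the integer $x_1+x_3-2x_2$ tends to $\theta$. This is impossible, as $0<\theta<1$.

Let $s=4$. Since pattern (2) does not occur, some $x_h$ is congruent to no other $x_i$ modulo $m_p$. From $\Delta=\pm\prod_iP'(x_i)$ we get $v_p(\Delta)\leq\frac32v_p(N)+c_p$. Hence $\Delta^2\preceq N^3$ and $n^{12}\ll n^{12}/u^3$, so again we may assume that $u$ is constant. Let $W_1<\dots<W_4$ be the zeros in Eq.\ \eqref{eq:quartic}. Their sum is $0$, so
\[
(W_1+W_4)(W_2+W_4)(W_3+W_4)=-8(Y^3-Y-\theta V)\sim8\theta V .
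\]
The numbers $W_i/\sqrt V$ tend to the zeros $\pm\sqrt{3\pm\sqrt6}$ of $H_4$, whence $(W_2+W_4)(W_3+W_4)\sim2\sqrt6\,V$. So the integer $W_1+W_4=x_1+x_4-x_2-x_3$ tends to the irrational number $4\theta/\sqrt6$, a contradiction.
\end{proof}

\subsection{Binary arrays}
Let $q=2$ and put $\zeta=2z-n$. Then $K_1=\zeta$ and $\zeta K_j=(j+1)K_{j+1}+(n-j+1)K_{j-1}$.

\begin{proposition}\label{prop:binary}
We have $\Delta\preceq X\Theta$, where $\Theta=n^2-n+2$ if $s=3$, and $\Theta=u(n-u)$ if $s=4$.
\end{proposition}
\begin{proof}
Fix a prime $p$. If the $x_h$ are distinct modulo $m_p$, then $v_p(\Delta)\leq c_p$. Otherwise exactly one pair is congruent, by Corollary \ref{cor:patterns}. Let $x_i$ belong to this pair, and put $w=v_p(P'(x_i))$ and $e=2w-v_p(X)$. Then $v_p(\Delta)\leq2w+c_p$, and $e\leq w$ by Lemma \ref{lem:lrs}. It suffices to show that $e\leq v_p(\Theta)+c_p$.

Let $F=\sum_{j<s}\epsilon_jK_j$ be the multiple of $\ell_i$ with $\epsilon_{s-1}=1$. The $\epsilon_j$ have bounded denominators. With $\zeta_i=2x_i-n$, Eq.\ \eqref{eq:P} reads $(\zeta-\zeta_i)F=sK_s+u\sum_{j<s}K_j$, that is,
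\begin{equation}\label{eq:eps}
j\epsilon_{j-1}+(n-j)\epsilon_{j+1}-\zeta_i\epsilon_j=u\qquad(0\leq j<s),\quad \epsilon_{s}=0 .
\end{equation}
By Lemma \ref{lem:lrs} and Eq.\ \eqref{eq:design} with $f=g=\ell_i$, each number $NF(x_i)^{-2}\sum_j\epsilon_j^2K_j(x_h)$ is an integer. Also $N\preceq X$, and $F(x_h)=0$ for $h\neq i$. Hence the polynomial $\sum_{j\leq s-2}(\epsilon_j^2-\epsilon_j)K_j$ has valuation at least $e-c_p$ at the $s-1$ incongruent points $x_h$, $h\neq i$. By interpolation, $v_p(\epsilon_j^2-\epsilon_j)\geq e-c_p$.

Assume $e>c_p$ and compute modulo $p^{e-c_p}$. Then each $\epsilon_j$ is $0$ or $1$, and $F(x_i)=0$. By Lemma \ref{lem:lrs}, also $F(n)=\sum_j\epsilon_j\binom nj=0$. We show that either $\Theta$ or one of finitely many nonzero constants vanishes, which proves the claim.

Let $s=3$. If $(\epsilon_0,\epsilon_1)=(1,0)$, then $F(n)=\Theta/2$. In the other cases Eq.\ \eqref{eq:eps} gives:
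\begin{itemize}
\item for $(0,0)$: $n=1$, $\zeta_i=0$, and $F(x_i)=-\frac12$;
\item for $(0,1)$: $n=3$ and $F(n)=6$;
\item for $(1,1)$: $n=2$ and $F(n)=4$.
\end{itemize}

Let $s=4$. If $\epsilon_2=1$, then Eq.\ \eqref{eq:eps} gives $n=5-2\epsilon_1$, and $F(n)$ is a positive constant. If $\epsilon_2=0$ and $\epsilon_1=1$, it gives $u=n$. If $\epsilon_2=\epsilon_1=0$, it gives $u=\epsilon_0=n-2$, so $u=0$ or $F(n)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q=2$ and $s=4$]
Since $0<u<n$, Proposition \ref{prop:binary} gives $\Delta\ll n^5u$. But $\Delta\gg n^{11/2}u$ by Eq.\ \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q=2$ and $s=3$]
\emph{Step 1: reduction to a curve.} With $h=n^2+n+2$, we have
\[
8P=\zeta^3+u\zeta^2+(2u-3n+2)\zeta-(n-2)u,\qquad 8X=n(n-1)(n-2)+uh .
\]
On the curve $X=0$,
\[
8P=(\zeta-n)\Bigl(\zeta^2+\frac{4n^2}h\zeta-\frac{(n-1)(n-2)^2}h\Bigr),\qquad
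\Delta=\frac{\phi_4^2\phi_3\phi_2}{16h^4},
\]
where the polynomials
\[
\phi_4=n^4+4n^3+7n^2-8n+4,\quad \phi_3=n^3+n^2+4n-4,\quad \phi_2=n^2-n+2
\]
are irreducible over $\Q$. So the common zeros of $\Delta$ and $X$ form three Galois orbits $O_4,O_3,O_2$ of sizes $4,3,2$, and $u\neq0$ on them.

The curve $\Delta=0$ is smooth at these points. On $O_3\cup O_2$, this holds because it meets $X=0$ transversally. On $O_4$, the polynomial $P$ has the double zero $z=n$ and no triple zero, and $\partial P/\partial u=h/8\neq0$ at $z=n$.

Let $\fa=(\Delta,X^2,X\phi_2)$. At a point with maximal ideal $\fm$, it equals $(\Delta)+\fm^2$ on $O_4\cup O_2$, and $\fm$ on $O_3$. Hence it is locally generated by two elements and has codimension $8+3+4=15<16$. By Lemma \ref{lem:lrs} and Propositions \ref{prop:binary} and \ref{prop:runge}, we may assume that our points lie on an irreducible curve $\widetilde\Gamma$. Let $\Gamma$ be its image in the $(n,u)$-plane. Both curves have genus $0$.

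\emph{Step 2: degrees.} Regard $n,u,N,\Delta$ as functions on the smooth projective model of $\Gamma$. For $f\in\fa$, the values of $f/\Delta$ at our points have a common denominator. Apply Theorem \ref{thm:siegel} with $N$, or a multiple of $f/\Delta$, as a third coordinate. It shows that the poles of $n$ are conjugate, and that $u$, $N$ and $f/\Delta$ have no other poles. Pole orders can thus be read off from growth rates. With $\nu=\deg n$ and $\mu=\deg u$, we get
\[
\deg N=3\nu-\mu,\qquad \deg\Delta=\nu+2\max(\nu,2\mu).
\]

Since $f/\Delta$ has no finite pole for $f\in\fa$, all zeros of $\Delta$ lie over $O_4\cup O_3\cup O_2$. Let $m_j$ be the multiplicity of $\Gamma$ at a point of $O_j$, and let $m_j+m_j'$ be its intersection number with $\Delta=0$ there. By the local form of $\fa$, the order of $\Delta$ on a branch is at most twice the multiplicity of the branch, and equals that multiplicity over $O_3$. So $m_j'\leq m_j$ and $m_3'=0$, and $m_j'$ is the multiplicity of $\Gamma$ at the infinitely near point on $\Delta=0$.

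The function $\Delta$ is a square on $\widetilde\Gamma$, which has genus $0$. Hence it has at most two zeros of odd order on $\Gamma$. By conjugation, none of these lies over $O_4$ or $O_3$. Write $m_4+m_4'=2\alpha$, $m_3=2\beta$ and $m_2+m_2'=e$. Then $\deg\Delta=8\alpha+6\beta+2e$.

The line $u=n$ passes through $O_2$, and on it $16\Delta=(n-2)\phi_2^2$. So it is tangent to $\Delta=0$ on $O_2$, and $n-u$ lies in $\fa$ locally there. Since $n-u\neq0$ on $\Gamma$, this gives $2e\leq\nu$. Over $O_4\cup O_3$, the order of $\Delta$ is at most that of $N=4X/u$. Over a point of $O_2$, it exceeds that of $N$ by at most $m_2'$ in total. Therefore
\[
\mu\leq\deg\Delta-\deg N\leq2m_2'\leq e\leq\nu/2 .
\]
It follows that $\deg\Delta=3\nu$, so $\nu=2d$ is even. In particular $\Gamma$ is not a line on which $u$ is constant. Thus $\mu\geq1$, $m_2'\geq1$, and
\begin{equation}\label{eq:deg}
4\alpha+3\beta=3d-e,\qquad 2\leq e\leq d .
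\end{equation}

\emph{Step 3: the genus formula.} Let $\Phi(n,u)=0$ be the equation of $\Gamma$; it is monic of degree $\nu$ in $u$. As $u=O(n^{\mu/\nu})$ at infinity, $\Phi_u$ has at most $\mu(\nu-1)$ poles, while $dn$ has at least $\nu+1$ poles. The divisor of $dn/\Phi_u$ has degree $-2$. Its finite part is minus the conductor, whose degree is $\sum m(m-1)$ over all affine points of $\Gamma$, infinitely near ones included. Hence $\sum m(m-1)\leq(\nu-1)(\mu-1)$, and so
\[
8\alpha(\alpha-1)+6\beta(2\beta-1)+e(e-2)\leq(2d-1)(e-1).
\]
With Eq.\ \eqref{eq:deg}, this yields
\[
8\alpha^2+12\beta^2\leq4d+1+e(2d-1-e)\leq d^2+3d+1,\qquad 4\alpha+3\beta\geq2d .
\]
By the Cauchy--Schwarz inequality, $8\alpha^2+12\beta^2\geq16d^2/11$, so $d\leq6$. For $d=3,4,5,6$, the least possible values of $8\alpha^2+12\beta^2$ are $20,32,44,72$, which exceed the bounds $19,29,41,55$. Hence $d=e=2$, $\alpha=1$, $\beta=0$ and $m_2=m_2'=1$.

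Now all zeros of $\Delta$ have order $2$, and $P$ has no triple zero there. So $\widetilde\Gamma\to\Gamma$ is unramified at the finite places. It is also unramified at infinity. Indeed, the poles of $n$ have order $2$ or $4$, and $\mu\leq\nu/2$, so the $x_i$ are Laurent series in a local parameter by Lemma \ref{lem:limit} and Hensel's lemma. Since $\Gamma$ has genus $0$, the covering is trivial, and $x_i\in\Q(\Gamma)$. Each difference $x_i-x_j$ has size $\asymp\sqrt n$, hence degree $2$. One of them vanishes over a point of $O_4$, and therefore over all four. This contradiction completes the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Application: the Levenshtein bound}
Levenshtein \cite{L1,L2} gave a universal upper bound on the size of a code, by means of a polynomial of degree $\tau$. He showed that a code attaining it is a $\tau$-design. It has at most $k$ distances if $\tau=2k-1$, and at most $k$ distances other than $n$ if $\tau=2k$.

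\begin{corollary}
For all $q\geq2$ and $\tau\geq5$, only finitely many codes over $q$ symbols attain the Levenshtein bound of degree $\tau$.
\end{corollary}
\begin{proof}
If $\tau=2k-1$, such a code is extremal of degree $k\geq3$, because $t\leq2s$. If $\tau=2k$, take the words with a given first symbol and delete that symbol. They form a $(2k-1)$-design in $H(n-1,q)$ with at most $k$ distances, which is again extremal of degree $k$. In both cases Theorem \ref{thm:main} bounds $n$.
\end{proof}

\appendix
\section{Multiple zeros of $P$}\label{app}

Here we prove Lemma \ref{lem:patterns}. By the Nullstellensatz, we may assume that all unknowns are algebraic. Let $v$ be a valuation of $\overline\Q$ with $v(3)=1$. Unless a modulus is given, $\equiv$ refers to the residue field.

\begin{proof}[Proof of $(1)$]
In Eq.\ \eqref{eq:cubic} we have $P=(\xi-e)^3$ with $e=qM+2$. Thus $c=-3e$ and $M=(e-2)/q$, and the two remaining coefficients give
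\[
3e^2+3e+1=\frac{3(e+2)}q,\qquad e^3+\frac{3e^2-e+2}q-\frac{4(e+1)}{q^2}=0 .
\]
By the first equation, $E=e+2$ is nonzero, has degree at most $2$ over $\Q$, and satisfies $1/q=E-3+7/(3E)$. Substituting this into the second, we obtain
\[
42E^3-219E^2+364E-196=0 .
\]
This cubic has no zero modulo $5$, so it is irreducible, a contradiction.
\end{proof}

\begin{proof}[Proof of $(2)$]
By Eq.\ \eqref{eq:quartic}, $16P=(W^2-3Y^2-3V-2)^2$. Comparing coefficients and using $P(n)=0$, we get
\begin{gather}
\theta V=Y^3-Y,\label{eq:a1}\\
6Y^4+6VY^2+3V^2+3(1+\theta^2)V+2=0,\label{eq:a2}\\
(qV/2+Y+4)^2=3Y^2+3V+2.\label{eq:a3}
\end{gather}
Suppose that $3\nmid q$. By Eq.\ \eqref{eq:a2}, $\min(v(Y),v(V))<0$. Then Eq.\ \eqref{eq:a3} forces $v(Y)=v(V)$, which contradicts Eq.\ \eqref{eq:a1}.

So let $3\mid q$, and put $\epsilon=1/\theta$ and $k=v(\epsilon)\geq1$. Suppose that $v(Y)\geq0$. Then $V\equiv0$, and Eq.\ \eqref{eq:a3} gives $(Y+1)^2\equiv2$. So the residue of $Y^3-Y$ lies outside $\F_3$. But Eq.\ \eqref{eq:a2} gives $3\theta(Y^3-Y)\equiv1$ with $3\theta\in\Q$, a contradiction.

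Hence $v(Y)<0$. Put $Z=\epsilon Y$ and $U=\epsilon^2V=Z^3-\epsilon^2Z$. Since $q/2=\epsilon/(\epsilon-1)$, Eqs.\ \eqref{eq:a2} and \eqref{eq:a3} become
\begin{gather}
2Z^4+2UZ^2+U^2+(1+\epsilon^2)U+\tfrac23\epsilon^4=0,\label{eq:b2}\\
\Bigl(Z-\frac U{1-\epsilon}+4\epsilon\Bigr)^2-3Z^2-3U-2\epsilon^2=0.\label{eq:b3}
\end{gather}
We have $v(Z)<k$ and $v(U)=3v(Z)$, so Eq.\ \eqref{eq:b2} forces $v(Z)=0$. Modulo $\epsilon^2$, it reads $Z^3(Z+1)(Z^2+Z+1)=0$. Thus $Z\equiv\pm1$.

Let $Z\equiv-1$. At $Z=-1$, the left-hand sides of Eqs.\ \eqref{eq:b2} and \eqref{eq:b3} take the values $\frac83\epsilon^4$ and $20\epsilon^2$. As $-1$ is a simple zero of the reduction of Eq.\ \eqref{eq:b2}, we get $v(Z+1)=4k-1>2k$. Then the left-hand side of Eq.\ \eqref{eq:b3} has valuation $2k$, a contradiction.

Let $Z\equiv1$, and put $S=Z^2+Z+1$ and $\delta=Z-1$. Then $v(S)\geq2k$ and $\delta^2=S-3Z$, so $v(\delta)=\frac12$. Also $U=1+\delta S-\epsilon^2Z$, and the bracket in Eq.\ \eqref{eq:b3} equals $\delta+3\epsilon-\delta(S-\epsilon^2)/(1-\epsilon)$. Up to terms of valuation at least $2k+\frac32$, Eq.\ \eqref{eq:b3} therefore says that
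\[
4S=5\epsilon^2-6\epsilon\delta .
\]
This requires $k+\frac32\geq2k$, so $k=1$. Up to terms of valuation at least $\frac72$, Eq.\ \eqref{eq:b2} now says that
\[
(2+\delta)S=4\epsilon^2-\tfrac23\epsilon^4 .
\]
Eliminating $S$ and using $v(\delta^2+3)\geq\frac32$, we find that
\[
\epsilon\delta(5\epsilon-12)+\bigl(18\epsilon-6\epsilon^2+\tfrac83\epsilon^4\bigr)
\]
has valuation at least $\frac72$. The first summand is zero or has valuation in $\frac12+\Z$. With $\epsilon=3\epsilon_0$ and $\epsilon_0\equiv\pm1$, the second is $27(2\epsilon_0-2\epsilon_0^2+8\epsilon_0^4)$, which has valuation exactly $3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of $(3)$ and $(4)$]
Now $16P=(W-\beta)^3(W+3\beta)$ for some $\beta$. Put $\omega=\beta^2-\frac23$. Eq.\ \eqref{eq:quartic} gives $V=\omega-Y^2$ and
\begin{gather}
Y^3+\theta Y^2-Y-\theta\omega=\beta^3,\label{eq:c1}\\
Y^4-(1+\theta^2)Y^2+\theta^2\omega=\beta^4+\tfrac13\beta^2-\tfrac49.\label{eq:c2}
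\end{gather}
Multiplying Eq.\ \eqref{eq:c1} by $Y-\theta$ and using Eq.\ \eqref{eq:c2}, we obtain
\begin{equation}\label{eq:c3}
\theta(1-\omega)Y+\beta^4+\tfrac13\beta^2-\tfrac49=\beta^3(Y-\theta).
\end{equation}

In case (3) we have $\beta=\pm\frac12$, and Eqs.\ \eqref{eq:c3} and \eqref{eq:c2} become
\[
(204\theta\mp18)Y=43\mp18\theta,\qquad 144Y^4-144(1+\theta^2)Y^2+43-60\theta^2=0 .
\]
As $\theta\neq\pm\frac3{34}$, the number $Y$ is rational. If $3\nmid q$, the second equation has a unique term of least valuation, namely $43$ or $144Y^4$. If $3\mid q$, the first equation gives $v(Y)\geq0$, and then $60\theta^2$ is the unique such term. Both are impossible.

In case (4) we have $\theta=0$. By Eq.\ \eqref{eq:c3}, $\beta\neq0$ and $Y=\beta r$, where $r=1+\tau-4\tau^2$ and $\tau=1/(3\beta^2)$. Eq.\ \eqref{eq:c1} becomes $r^3-3\tau r=1$, that is,
\[
64\tau^4-48\tau^3-36\tau^2+11\tau+12=0 .
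\]
The condition $P(n)=0$ says that $V+Y+4\in\{\beta,-3\beta\}$. After squaring, it gives
\[
\tau g^2=3\rho^2,\qquad g=8+7\tau+8\tau^2-16\tau^3,\quad \rho\in\{1-r,\ 3+r\}.
\]
The quartic is $\tau(\tau-1)^3$ modulo $3$. If $\tau\equiv1$, then $\tau g^2$ is a unit, which is impossible. Otherwise $\tau\in3\Z_3$ by Hensel's lemma, and the quartic gives $\tau\equiv21\pmod{27}$. Modulo $9$, we then have $(\tau/3)g^2\equiv1$, whereas $\rho^2\equiv0$ or $4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} E. Bannai, On tight designs, \emph{Quart. J. Math. Oxford} \textbf{28} (1977), 433--448.
\bibitem{B2} E. Bannai, On perfect codes in the Hamming schemes $H(n,q)$ with $q$ arbitrary, \emph{J. Combin. Theory Ser. A} \textbf{23} (1977), 52--67.
\bibitem{CG} A. R. Calderbank, J.-M. Goethals, On a pair of dual subschemes of the Hamming scheme $H_n(q)$, \emph{European J. Combin.} \textbf{6} (1985), 133--147.
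\bibitem{CZ} P. Corvaja, U. Zannier, Integral points, divisibility between values and entire curves on surfaces, \emph{Adv. Math.} \textbf{225} (2010), 1095--1118.
\bibitem{D} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} \textbf{10} (1973).
\bibitem{GS} A. L. Gavrilyuk, S. Suda, Extremal orthogonal arrays, arXiv:2512.23459.
\bibitem{GSV} A. L. Gavrilyuk, S. Suda, J. Vidali, On tight $4$-designs in Hamming association schemes, \emph{Combinatorica} \textbf{40} (2020), 345--362.
\bibitem{H} Y. Hong, On the nonexistence of nontrivial perfect $e$-codes and tight $2e$-designs in Hamming schemes $H(n,q)$ with $e\geq3$ and $q\geq3$, \emph{Graphs Combin.} \textbf{2} (1986), 145--164.
\bibitem{IS} Y. Ionin, M. Shrikhande, $(2s-1)$-designs with $s$ intersection numbers, \emph{Geom. Dedicata} \textbf{48} (1993), 247--265.
\bibitem{LRS} D. G. Larman, C. A. Rogers, J. J. Seidel, On two-distance sets in Euclidean space, \emph{Bull. London Math. Soc.} \textbf{9} (1977), 261--267.
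\bibitem{L1} V. I. Levenshtein, Designs as maximum codes in polynomial metric spaces, \emph{Acta Appl. Math.} \textbf{29} (1992), 1--82.
\bibitem{L2} V. I. Levenshtein, Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces, \emph{IEEE Trans. Inform. Theory} \textbf{41} (1995), 1303--1321.
\bibitem{Le} A. Levin, Variations on a theme of Runge: effective determination of integral points on certain varieties, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{20} (2008), 385--417.
\bibitem{MK} R. Mukerjee, S. Kageyama, On existence of two symbol complete orthogonal arrays, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 176--181.
\bibitem{N} R. Noda, On orthogonal arrays of strength $3$ and $5$ achieving Rao's bound, \emph{Graphs Combin.} \textbf{2} (1986), 277--282.
\bibitem{No} H. Nozaki, A generalization of Larman--Rogers--Seidel's theorem, \emph{Discrete Math.} \textbf{311} (2011), 792--799.
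\bibitem{R} C. R. Rao, Factorial experiments derivable from combinatorial arrangements of arrays, \emph{J. Roy. Statist. Soc. Suppl.} \textbf{9} (1947), 128--139.
\bibitem{SU} M. Sawa, Y. Uchida, Discriminants of classical quasi-orthogonal polynomials, with combinatorial and number-theoretic applications, arXiv:1802.00605.
\bibitem{Sc} I. Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, \emph{J. Reine Angew. Math.} \textbf{165} (1931), 52--58.
\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.
\bibitem{Si} C. L. Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \emph{Abh. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), no.~1.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{vT} H. C. A. van Tilborg, \emph{Uniformly Packed Codes}, Ph.D. thesis, Eindhoven, 1976.
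\end{thebibliography}

\end{document}
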